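\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,overcite}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Semiquantum Chaos in Jahn-Teller Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{centering}
\section*{Abstract}
\end{centering}

A linear quantum system and a linear classical system can become chaotic when each drives the other. It has been conjectured that this happens in every Jahn-Teller system whose nuclei are treated classically. We decide the question for the orbital degeneracies of all finite point groups, coupled linearly to harmonic modes of a common frequency. If the coupling matrices commute, the topological entropy is zero. If they do not, then however weak the coupling is, the entropy is bounded away from zero on all sufficiently high energy surfaces. We show that repeated passage by a conical intersection generates a kicked top, that this top has a horseshoe, and that its chaotic orbits survive the slow drift of the nuclei. We then treat doublets, triplets, spin quartets, and the fourfold and fivefold levels of icosahedral molecules such as buckyballs.

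\vspace{.3 in}

\subsection*{PACS numbers: 03.65.Sq, 05.45.-a, 71.70.Ej}

\begin{centering}
\section{Introduction}
\end{centering}

Chaos requires nonlinearity, but the nonlinearity need not reside in any one part of a system. A few-level quantum system obeys a linear equation, and so does a classical harmonic oscillator. If the oscillator controls the quantum Hamiltonian and responds to the mean quantum force, however, the joint motion is nonlinear. This \emph{semiquantal} description is widely used for molecules, whose nuclei are much heavier than their electrons. It is especially interesting near an electronic degeneracy, where the Born-Oppenheimer approximation fails. The standard examples are Jahn-Teller systems, in which the degeneracy is enforced by symmetry.\cite{bp}

In his review of nonadiabatic semiquantal dynamics, Porter\cite{porter} put forward the expectation that all Jahn-Teller systems display \emph{semiquantum chaos}. It rested on numerical work, including studies of vibrating quantum billiards\cite{be,lp} and of the $E\times e$ system.\cite{zge} There is further numerical evidence for various classical versions of the problem. Markiewicz\cite{mark} and Majern\'ikov\'a and Shpyrko\cite{ms} found chaos in $E\times(b_1+b_2)$. Yamasaki \emph{et al.}\cite{yam} found it in $E\times e$ after adding an anharmonic potential. Larson, Anderson, and Altland\cite{laa} found it on a single adiabatic sheet when the coupling is anisotropic. The closest rigorous result that we know is due to Maciejewski and Szumi\'nski,\cite{mac} who proved that a two-level system coupled to one classical mode has no additional meromorphic integral. Their argument concerns complex solutions and does not produce real chaotic orbits. We are not aware of an earlier proof of positive entropy for any linear semiquantal Jahn-Teller system.

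The aim of this paper is to replace the expectation by a theorem. For orbital degeneracies coupled linearly to modes of one frequency, we prove that chaos occurs exactly when the coupling matrices fail to commute. No assumption is made on the size of the coupling. We first formulate the result and explain its reduction to two electronic levels. We next derive a return map for motion at high energy, analyze its limit, and construct chaotic orbits of the exact equations. Finally, we go through the degeneracies that occur in molecules and crystals, leaving the icosahedral ones for last.

\begin{centering}
\section{The Semiquantal Jahn-Teller Model}
\end{centering}

Let a finite point group act orthogonally on a space $\R^\nu$ of nuclear displacements $Q$, and orthogonally and irreducibly on a space $\R^d$ of degenerate orbitals. The coupling is an equivariant linear map $Q\mapsto V(Q)$ into the real symmetric $d\times d$ matrices. We assume that the modes have a common frequency, as they must if they form a single multiplet. In units in which this frequency and $\hbar$ equal one,
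\begin{equation}
H=\tfrac12|P|^2+\tfrac12|Q|^2+\langle\psi,V(Q)\psi\rangle ,
\end{equation}
where $\psi\in\C^d$ is a unit vector taken modulo its phase. The equations of motion are
\begin{equation}
i\dot\psi=V(Q)\psi,\qquad \ddot Q+Q=-\nabla_Q\langle\psi,V(Q)\psi\rangle . \label{jt}
\end{equation}
The energy surfaces are compact. We call a system \emph{chaotic} if there is a constant $c>0$ such that the flow has topological entropy at least $c$ on every energy surface above some threshold. Our main result is the following.

\medskip
\noindent\textbf{Theorem 1.} \emph{If the matrices $V(Q)$ commute with one another, then (\ref{jt}) has zero topological entropy on every energy surface. Otherwise it is chaotic.}
\medskip

Among the single-multiplet problems, $E\times b$ and $T\times e$ are therefore regular. All of the others, namely
\[
E\times e,\quad T\times t_2,\quad T\times h,\quad G\times g,\quad G\times h,\quad H\times g,\quad H\times h,
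\]
are chaotic for every nonzero coupling. We obtain the same conclusion for the spin quartet $\Gamma_8$ in Section 6.

The first half of the theorem is elementary. In a common eigenbasis, $V(Q)=\mathrm{diag}(c_j\cdot Q)$. The populations $|\psi_j|^2$ are constant, and $Q$ oscillates about $-\sum_l|\psi_l|^2c_l$. The time-$2\pi$ map thus fixes $(Q,P)$ and multiplies $\psi_j$ by $\exp(2\pi i\sum_l|\psi_l|^2c_j\cdot c_l)$. Its $n$th iterate has Lipschitz constant $O(n)$, so its entropy vanishes.

The second half rests on two models with a unit Bloch vector $S\in\R^3$. The \emph{planar model} is
\begin{equation}
\ddot x+x=-\kappa_1S_3,\quad \ddot y+y=-\kappa_2S_1,\quad \dot S=B\times S,\quad B=(y+b)e_1+xe_3, \label{planar}
\end{equation}
with constants $\kappa_1,\kappa_2>0$ and $b\in\R$. It conserves
\begin{equation}
\mathcal E=\frac{\dot x^2+x^2}{2\kappa_1}+\frac{\dot y^2+y^2}{2\kappa_2}+B\cdot S. \label{energy}
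\end{equation}
The \emph{spherical model} has $B\in\R^3$ and $\kappa>0$, and reads
\begin{equation}
\ddot B+B=-\kappa S,\qquad \dot S=B\times S,\qquad \mathcal E=\frac{|\dot B|^2+|B|^2}{2\kappa}+B\cdot S . \label{spherical}
\end{equation}

\medskip
\noindent\textbf{Theorem 2.} \emph{The planar model is chaotic whenever $\kappa_1\ne\kappa_2$ or $b=0$. The spherical model is always chaotic.}
\medskip

We find these models inside (\ref{jt}) by restricting to distortions that retain part of the symmetry, a device familiar from the static theory.\cite{epi} Let $\mathcal W\subset\C^d$ be a two-dimensional joint eigenspace of a group of symmetries of $V$, and let $\mathcal N\subset\R^\nu$ be the fixed space of that group. For $Q\in\mathcal N$, the matrix $V(Q)$ commutes with the group and so preserves $\mathcal W$. For $\psi\in\mathcal W$, the force in (\ref{jt}) lies in $\mathcal N$. Hence the set $\{Q,P\in\mathcal N,\ \psi\in\mathcal W\}$ is invariant. Suppose that on it
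\begin{equation}
V(Q)|_{\mathcal W}=a_0\cdot Q+(a_1\cdot Q)\Sigma_1+(a_3\cdot Q)\Sigma_3 ,\qquad a_j\in\mathcal N,
\end{equation}
where the $\Sigma_j$ are Pauli matrices. We call $\mathcal W$ \emph{admissible} if
\begin{equation}
a_1\neq0,\quad a_3\ne0,\quad a_3\perp a_0,a_1,\quad\text{and either }\ |a_1|\ne|a_3|\ \text{ or }\ a_1\perp a_0 . \label{adm}
\end{equation}

In that case put $S_j=\langle\psi,\Sigma_j\psi\rangle$, $x=2a_3\cdot Q$, and $y=2a_1\cdot(Q+a_0)$. The remaining components of $Q+a_0$ are free oscillators, which we leave at rest. We obtain (\ref{planar}) with
\[
\kappa_1=2|a_3|^2,\qquad \kappa_2=2|a_1|^2,\qquad b=-2a_0\cdot a_1,\qquad \mathcal E=2H+|a_0|^2 ,
\]
and Theorem 2 applies. We prove Theorem 2 in Sections 3--5. In Sections 6 and 7, we complete the proof of Theorem 1 by finding an admissible subspace for every noncommuting $V$.

\begin{centering}
\section{Nonadiabatic Passage by a Conical Intersection}
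\end{centering}

We study orbits of (\ref{planar}) that trace long, thin ellipses and pass the intersection $B=0$ twice per period. Dividing such motion into adiabatic stretches and brief transitions is a standard idea for externally driven two-level systems.\cite{san} Here the drive responds to the spin, and we must compute that response with controlled errors. Throughout, $R_j(\gamma)$ denotes the rotation by the angle $\gamma$ about $e_j$.

\begin{centering}
\subsection{A Single Transition}
\end{centering}

For $q>0$, let $U(\tau)$ be the propagator from time $0$ of the Landau-Zener equation
\begin{equation}
dS/d\tau=(qe_1+\tau e_3)\times S . \label{lz}
\end{equation}
Let $\alpha(\tau)\in(0,\pi)$ be the angle between $qe_1+\tau e_3$ and $e_3$, and let $\Omega(\tau)=\int_0^\tau(u^2+q^2)^{1/2}du$. Writing $U=R_2(\alpha)R_3(\Omega)N$, one finds
\[
\frac{dN}{d\tau}=\frac{q}{\tau^2+q^2}\,\big[R_3(-\Omega)e_2\big]\times N .
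\]
The $j$th $q$-derivative of this generator is $O(\tau^{-2}\log^j|\tau|)$ for large $|\tau|$. Thus $N(\tau)$ has smooth limits $N_\pm(q)$ as $\tau\to\pm\infty$, and its $j$th $q$-derivative converges at the rate $|\tau|^{-1}\log^j|\tau|$.

By the Landau-Zener formula,\cite{zener} the probability of changing adiabatic sheets is $e^{-\pi q^2/2}$. In Euler angles, this says that
\begin{equation}
N_+N_-^{-1}=R_3(\chi_+)R_2(\theta)R_3(\chi_-),\qquad \sin\frac\theta2=e^{-\pi q^2/4}. \label{euler}
\end{equation}
The angle $\theta(q)$ takes every value in $(0,\pi)$, and $\theta'<0$. The phases $\chi_\pm(q)$ are smooth, and we will not need their values. We label the solution with initial value $S$ by
\[
\sigma=W(q)S,\qquad W=R_3(\chi_-)N_- ,
\]
and we put $J=(R_2(\theta)\sigma)_3$. The incoming and outgoing states $s_\pm=N_\pm S$ are then
\begin{equation}
s_-=R_3(-\chi_-)\sigma,\qquad s_+=R_3(\chi_+)R_2(\theta)\sigma . \label{inout}
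\end{equation}

We also need the impulse that the transition gives to the nuclei. For a rotation $A(q)$ with $A^{-1}\partial_qA=a\times$, write $[A,S]=a\cdot S$. Then $[A_1A_2,S]=[A_1,A_2S]+[A_2,S]$ and $[R_j(\gamma),S]=(\partial_q\gamma) S_j$. Duhamel's formula gives $[U(\tau),S]=\int_0^\tau S_1\,d\tau$. We apply the product rule to $U=R_2(\alpha)R_3(\Omega)N$, use $\partial_q\alpha=O(1/|\tau|)$, and set $g=[W,S]$. For large $\tau>0$, we obtain
\begin{align}
\int_0^{\tau}S_1\,d\tau&=\big(\partial_q\Omega(\tau)+\chi_+'\big)J+\theta'\sigma_2+g+O(\tau^{-1}\log\tau), \label{imp1}\\
\int_{-\tau}^0S_1\,d\tau&=\big(\partial_q\Omega(\tau)+\chi_-'\big)\sigma_3-g+O(\tau^{-1}\log\tau). \label{imp2}
\end{align}
Finally, with errors $O(\tau^{-2})$,
\begin{equation}
2\Omega(\tau)=\tau^2+\frac{q^2}{2}+q^2\log\frac{2\tau}{q},\qquad \partial_q\Omega(\tau)=q\log\frac{2\tau}q . \label{omega}
\end{equation}

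\begin{centering}
\subsection{The Return Map}
\end{centering}

Fix a large energy $\mathcal E$ and set
\[
\eps=(2\kappa_1\mathcal E)^{-1/4},\quad L=\log\frac1\eps,\quad \delta=\eps^{1/4},\quad \lambda=\kappa_2\eps^2,\quad k=\pi\kappa_1,\quad r=\frac{\kappa_1}{\kappa_2}.
\]
A \emph{crossing} is an instant at which $x=0$. The half-turn
\[
(x,y,S,b)\mapsto(-x,-y,R_2(\pi)S,-b)
\]
preserves (\ref{planar}). We apply it at every second crossing so that $v=\dot x$ is always positive. We describe a crossing by
\[
q=\eps y,\qquad p=\eps\dot y,\qquad \sigma=W(q)S,\qquad \hat p=p-\lambda g .
\]
We let $q$ range over a compact subinterval of $(0,\infty)$, and we allow $|p|\le2\sqrt L$ and any $\sigma$. The symbol $\Ot(X)$ denotes a quantity bounded by $CL^CX$ uniformly on this range. A superscript $+$ refers to the next crossing.

Define the phase
\begin{equation}
\Phi(q,p)=\frac2{\eps^2}+q^2\Big(L+\log\frac4q-\frac12-r\Big)+(1-r)p^2+\chi_+(q)+\chi_-(q). \label{Phi}
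\end{equation}
We will show that, \emph{for small $\eps$, the return map is continuous and satisfies}
\begin{align}
\sigma^+&=R_3(\Phi-kJ)R_2(\theta)\sigma+\Ot(\delta), \label{m1}\\
q^+&=q+\lambda J\Phi_p+\Ot(\lambda\delta), \label{m2}\\
\hat p^+&=\hat p-\lambda\,(J\Phi_q+\theta'\sigma_2)+\Ot(\lambda\delta). \label{m3}
\end{align}
To this accuracy, it does not matter whether $\Phi$ is evaluated at $p$ or at $\hat p$.

We begin with crude bounds. Let the first crossing occur at $t=0$. By (\ref{energy}),
\begin{equation}
v=\eps^{-2}-\tfrac r2(q^2+p^2)+\Ot(\eps). \label{v}
\end{equation}
With $Y=q\cos t+p\sin t$, we have
\begin{equation}
x=v\sin t-\kappa_1\!\int_0^t\!\sin(t-t')S_3\,dt',\qquad y=\frac Y\eps-\kappa_2\!\int_0^t\!\sin(t-t')S_1\,dt' . \label{duh}
\end{equation}
The integrals are $O(t^2)$, and their derivatives are $O(t)$. Hence the next crossing is transverse and occurs at $T=\pi+O(\eps^2)$. Moreover, $v^+=v+O(1)$, and $q^+-q$ and $p^+-p$ are $\Ot(\eps)$. Put $\tau_1=1/\delta$ and $t_1=\eps\tau_1=\delta^3$. We divide $[0,T]$ into the middle interval $\mathcal I=[t_1,T-t_1]$ and two ends.

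On the first end, put $t=\eps\tau$. By (\ref{duh}),
\begin{equation}
\eps B_1=q+\Ot(\delta^3),\qquad \eps x=\tau+\Ot(\delta^5). \label{inner}
\end{equation}
Since the propagators are rotations, $S$ differs from the corresponding solution of (\ref{lz}) by $\Ot(\delta^2)$. The integral $\int_0^{\tau_1}S_1\,d\tau$ therefore differs from (\ref{imp1}) by $\Ot(\delta)$. The same comparison holds on the second end, after the half-turn, if one integrates backward from $T$.

On $\mathcal I$, we have
\begin{equation}
x=\eps^{-2}\sin t\,\big(1+\Ot(\eps)\big),\qquad \eps B_1=Y+O(\eps). \label{outer}
\end{equation}
The angle $\gamma=\arctan(B_1/x)$ is thus $\Ot(\delta)$. Its derivative is $\Ot(\eps/\sin^2t)$, so its total variation is also $\Ot(\delta)$. The vector $R_2(-\gamma)S$ rotates with angular velocity $|B|e_3-\dot\gamma e_2$. Consequently, with $\Omega_1=\Omega(\tau_1)$,
\[
S(t)=R_3\Big(\Omega_1+\int_{t_1}^t|B|\,dt'\Big)s_++\Ot(\delta),\qquad S_3(t)=J+\Ot(\delta)\qquad(t\in\mathcal I).
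\]
The comparison on the second end gives $S(T-t_1)=R_3(-\Omega_1)s_-^++\Ot(\delta)$, because $\alpha(-\tau_1)=\pi+O(\delta)$ compensates the half-turn. By (\ref{inout}),
\begin{equation}
\sigma^+=R_3\Big(\chi_++\chi_-+2\Omega_1+\int_{\mathcal I}|B|\,dt\Big)R_2(\theta)\sigma+\Ot(\delta). \label{match}
\end{equation}

Let us evaluate this phase. Inserting $S_3=J+\Ot(\delta)$ into (\ref{duh}), and noting that the ends have length $t_1$, we find
\begin{equation}
x=v\sin t-\kappa_1J(1-\cos t)+\Ot(\delta). \label{xfine}
\end{equation}
By (\ref{inner}), each end contributes $\tau_1^2/2+\Ot(\eps)$ to $\int x\,dt$. Hence
\[
\int_{\mathcal I}x\,dt=2v-kJ-\tau_1^2+\Ot(\delta).
\]
Next, $|B|-x=B_1^2/2x+O(B_1^4/x^3)$, and the last term has integral $\Ot(\delta^2)$. With $\ell=\log(2/t_1)-1$, equation (\ref{outer}) gives
\[
\int_{\mathcal I}(|B|-x)\,dt=\int_{t_1}^{\pi-t_1}\frac{Y^2\,dt}{2\sin t}+\Ot(\delta^2)=q^2\ell+p^2+\Ot(\delta^2).
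\]
These two integrals, together with (\ref{omega}) and (\ref{v}), turn (\ref{match}) into (\ref{m1}).

For the nuclear variables, we use the exact identity $S_1=(\dot S_2+B_1S_3)/x$. Let $f$ be $\sin t$ or $\cos t$. On $\mathcal I$, we have $f/x=O(\eps^2/\sin t)$ and $\frac{d}{dt}(f/x)=O(\eps^2/\sin^2t)$. Integration by parts then shows that $\int_{\mathcal I}f\dot S_2x^{-1}dt=O(\eps\delta)$. The other term equals $\eps J\int_{\mathcal I}(fY/\sin t)\,dt+\Ot(\eps\delta)$. The ends contribute only $O(t_1^2)$ when $f=\sin t$. When $f=\cos t$, they contribute $\eps$ times (\ref{imp1}) at the first crossing and $\eps$ times (\ref{imp2}) at the second, where $\sigma_3^+=J+\Ot(\delta)$. Thus, with errors $\Ot(\delta)$,
\begin{align}
\frac1\eps\int_0^TS_1\sin t\,dt&=2pJ, \notag\\
\frac1\eps\int_0^TS_1\cos t\,dt&=\big(2q\ell+2\partial_q\Omega_1+\chi_+'+\chi_-'\big)J+\theta'\sigma_2+g-g^+ \notag\\
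&=(\Phi_q+2rq)J+\theta'\sigma_2+g-g^+ . \label{force}
\end{align}
Equation (\ref{xfine}) gives $\sin T=2r\lambda J+\Ot(\lambda\delta)$. Since $q^+=-\eps y(T)$ and $p^+=-\eps\dot y(T)$, equation (\ref{duh}) gives
\begin{align*}
q^+&=q-p\sin T+\eps\kappa_2\int_0^TS_1\sin t\,dt+\Ot(\eps^3),\\
p^+&=p+q\sin T-\eps\kappa_2\int_0^TS_1\cos t\,dt+\Ot(\eps^3).
\end{align*}
Substituting (\ref{force}) proves (\ref{m2}) and (\ref{m3}).

\begin{centering}
\section{The Kicked Top}
\end{centering}

When $\Phi$ is a multiple of $2\pi$, the leading term of (\ref{m1}) is the area-preserving map
\begin{equation}
F_\theta=\mathcal T\circ R_2(\theta),\qquad \mathcal T(\sigma)=R_3(-k\sigma_3)\sigma .
\end{equation}
This is the kicked top of Haake, Ku\'s, and Scharf.\cite{hks} Its twist $k$ is fixed by the coupling and may be tiny, but we are free to choose $\theta$ through the impact parameter $q$.

The poles $\varsigma e_2$, $\varsigma=\pm1$, are fixed points. Linearizing $R_3(\varphi)F_\theta$ in $(\sigma_1,\sigma_3,\varphi)$ at a pole gives
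\begin{equation}
\sigma_3^+=\sigma_3\cos\theta-\sigma_1\sin\theta,\qquad \sigma_1^+=\sigma_1\cos\theta+\sigma_3\sin\theta-\varsigma(\varphi-k\sigma_3^+). \label{lin}
\end{equation}
The trace is $2\cos\theta-\varsigma k\sin\theta$. We claim that \emph{for every $k>0$, the pole $-e_2$ is a saddle with a transverse homoclinic point if $\theta>0$ is small enough, and the same is true of $e_2$ if $\pi-\theta>0$ is small enough.}

The second assertion follows from the first. Indeed, $R_2(\pi)$ commutes with $\mathcal T$, so $F_\theta^2=F_{\theta-\pi}^2$. The rotation $R_3(\pi)$ conjugates $F_{\theta-\pi}$ to $F_{\pi-\theta}$ and exchanges the poles. We therefore take $\theta$ small, in which case the trace at $-e_2$ exceeds $2$.

First, the stable and unstable curves have no arc in common. The argument is that of Ushiki.\cite{ushiki} The map $F_\theta$ extends to a holomorphic automorphism of the quadric $\{\sigma\in\C^3:\sigma\cdot\sigma=1\}$. Iterating the local invariant curves, we obtain injective holomorphic immersions $\iota_u,\iota_s:\C\to\C^3$ of the complex unstable and stable curves, each sending $0$ to the saddle. Suppose that they share an arc. Glue the two copies of $\C$ at all pairs of points where they parametrize the same germ of a curve. Distinct germs meet in isolated points, so the result is a connected Hausdorff Riemann surface.

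This surface contains the first copy of $\C$ as a proper subset, since the two germs at the saddle are transverse. Its universal cover cannot be the disk, by Liouville's theorem. Nor can it be the plane, because the inclusion of $\C$ would lift to an injective entire function, which is onto. The surface is therefore a sphere. But it carries a nonconstant holomorphic map to $\C^3$, which is impossible.

Second, the curves cross. Write $\sigma=(\sqrt{1-\sigma_3^2}\sin\beta,-\sqrt{1-\sigma_3^2}\cos\beta,\sigma_3)$ and $\sigma_3=\sqrt\theta\,u$. For bounded $u$, the map is
\[
(\beta,u)\mapsto(\beta,u)+\sqrt\theta\,(-ku,-\sin\beta)+O(\theta),
\]
where the remainder is bounded together with its derivatives. For such a near-identity family, compact pieces of the invariant curves converge in $C^1$ to those of the limiting vector field.\cite{fs} Here that field is a pendulum. The unstable curve thus contains an analytic graph over $0\le\beta\le3\pi/2$ that is close to the separatrix $u=-2k^{-1/2}\sin(\beta/2)$.

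The reflection $\mathrm{diag}(-1,1,1)R_2(\theta)$ conjugates $F_\theta$ to its inverse and is close to $(\beta,u)\mapsto(2\pi-\beta,u)$. The graph meets its mirror at a point $\sigma_0$ with $\beta$ near $\pi$, and the reflected graph is a stable arc through $\sigma_0$. Follow the unstable graph from the saddle to $\sigma_0$ and then the stable graph back to the saddle. The image of this closed curve is made from the same two graphs, joined at $F_\theta(\sigma_0)$. The map carries the cap above the first curve onto the cap above the second, so the caps have equal areas. Hence the difference of the graphs has zero integral between $\sigma_0$ and $F_\theta(\sigma_0)$. It is analytic and not identically zero, so it changes sign at a zero of finite order $j$.

Third, such a crossing forces a transverse one. This step is known,\cite{cr} and its proof is short. In Moser's analytic coordinates\cite{moser} near the saddle, the map is $(X_1,X_2)\mapsto(X_1\Lambda(I),X_2/\Lambda(I))$, where $I=X_1X_2$ and $\Lambda(0)>1$. Iterates of the crossing provide an unstable arc that crosses the $X_2$-axis and a stable arc that crosses the $X_1$-axis. After reflecting the axes if necessary, both enter the positive quadrant. There they are given by $X_2=f_2(I)$ and $X_1=f_1(I)$, respectively, with $f_1$ and $f_2$ positive and analytic in $I^{1/j}$. The $n$th image of the first arc meets the second where
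\[
\log I+n\log\Lambda(I)-\log\big(f_1(I)f_2(I)\big)=0 .
\]
For large $n$, there is a root of order $\Lambda(0)^{-n}$. The derivative of the left side there is $I^{-1}(1+o(1))\neq0$, so the intersection is transverse. This proves the claim.

\begin{centering}
\section{Semiquantum Chaos in Two-Level Systems}
\end{centering}

A horseshoe of the top does not by itself give chaos in (\ref{planar}), because $q$ and $p$ drift and could eventually leave the range in which the horseshoe exists. The drift of slow variables along chaotic fast orbits has been studied by Br\"annstr\"om and Gelfreich.\cite{bg} We need to confine it for all time. For anisotropic coupling, we do so by choosing the pole at which the slow motion is itself hyperbolic. For isotropic coupling, we use angular momentum.

\begin{centering}
\subsection{Anisotropic Coupling}
\end{centering}

Let $r\ne1$, and put $\varsigma=\mathrm{sign}(r-1)$. By (\ref{euler}) and Section 4, we can fix $q_*$ so that $\sigma_*=\varsigma e_2$ is a saddle of $F=F_{\theta(q_*)}$ with a transverse homoclinic point $\sigma_h$. For constant $\varphi$, the stationary solution of (\ref{lin}) is a vector $\zeta_*\varphi$ whose third component is $c_*\varphi$, where
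\begin{equation}
c_*=\frac1{k+2\varsigma\tan(\theta(q_*)/2)}>0 . \label{cstar}
\end{equation}
(For $\varsigma=-1$, positivity is equivalent to the trace exceeding $2$.)

Let $m$ be an integer nearest to $\Phi(q_*,0)/2\pi$, and introduce
\[
z=(\varphi,w),\qquad \varphi=\Phi(q,\hat p)-2\pi m,\qquad w=\hat p/\sqrt L .
\]
Since $\Phi_q=2qL+O(1)$, the pair $(\sigma,z)$ is a coordinate system on the crossings with $q$ near $q_*$. It covers a disk in $z$ whose size is independent of $\eps$. On this disk, (\ref{Phi}) gives $q^2=q_*^2-(1-r)w^2+O(1/L)$. When we compute $\varphi^+-\varphi$ from (\ref{m2}) and (\ref{m3}), the terms $J\Phi_q\Phi_p$ cancel. With $\mu=2\lambda\sqrt L$, we obtain
\begin{align}
\sigma^+&=R_3(\varphi)F(\sigma)+O(w^2)+o(1), \label{s1}\\
\varphi^+&=\varphi-\mu\big[(1-r)\theta'(q)\sigma_2w+o(1)\big], \label{s2}\\
w^+&=w-\mu\big[qJ+o(1)\big]. \label{s3}
\end{align}
Here $o(1)$ denotes continuous terms that tend to zero uniformly as $\eps\to0$, for either sign of $b$. Note that $\mu\to0$ as well. Setting $q=q_*$, $\sigma_2=\varsigma$, and $J=c_*\varphi$ in the slow equations leads to the matrix
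\[
\mathcal A=\begin{pmatrix}0&(r-1)\varsigma\theta'(q_*)\\-q_*c_*&0\end{pmatrix}.
\]
By our choice of $\varsigma$, both off-diagonal entries are negative. The eigenvalues are therefore real and nonzero.

We now construct exact orbits. Let $K$ be large, and divide the integers into blocks of length $K$ centered on the multiples of $K$. Given $\omega\in\{0,1\}^{\mathbb Z}$, form the pseudo-orbit that equals $F^{n-jK}(\sigma_h)$ on the $j$th block if $\omega_j=1$ and equals $\sigma_*$ there otherwise. The closure of a transverse homoclinic orbit is a hyperbolic set. By the shadowing lemma,\cite{kh} a true orbit $\bar\sigma_n$ of $F$ lies within $Ce^{-cK}$ of this pseudo-orbit, and these true orbits are uniformly hyperbolic. Here and below, $c$ and $C$ are positive constants independent of $\omega$, $K$, $\eps$, and the parameter $\eta$ introduced shortly. We write $d_n$ for any nonnegative sequence whose sum over each block is at most $C$. For example, $|\bar\sigma_n-\sigma_*|\le d_n$.

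Let $A_n=DF(\bar\sigma_n)$. For bounded $X$, the equation $\xi_{n+1}=A_n\xi_n+X_n$ has a unique bounded solution $\xi=\mathcal GX$, with $|\mathcal G_{nl}|\le Ce^{-c|n-l|}$. Put $\beta_n=e_3\times\bar\sigma_{n+1}$ and $\zeta=\mathcal G\beta$. The projections of $\zeta_*$ onto the tangent planes at $\bar\sigma_n$ satisfy the equation for $\zeta$ with an error $O(|\bar\sigma_n-\sigma_*|+|\bar\sigma_{n+1}-\sigma_*|)$. Convolution with an exponential kernel preserves bounds on block sums, so
\begin{equation}
|\zeta_n-\zeta_*|\le d_n . \label{zeta}
\end{equation}

Seek an orbit in the form $\sigma_n=\exp_{\bar\sigma_n}\xi_n$. We write the exact return map as
\begin{equation}
\xi_{n+1}=A_n\xi_n+\beta_n\varphi_n+X_n,\qquad z_{n+1}=(1+\mu\mathcal A)z_n+\mu Z_n , \label{exact}
\end{equation}
which defines $X_n$ and $Z_n$ as continuous functions of $(\xi_n,z_n)$. For small $\eta$, let $\mathcal K$ be the set of two-sided sequences such that
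\[
|z_n|\le\eta,\qquad |\xi_n-\zeta_n\varphi_n|\le\eta^{3/2}.
\]
It is convex, and it is compact in the product topology. On $\mathcal K$, equation (\ref{s1}) gives $|X_n|\le C\eta^2+o(1)$. Because $\beta_n$ has no third component,
\begin{align*}
J_n&=(\bar\sigma_{n+1}+A_n\xi_n)_3+O(\eta^2)+o(1)\\
&=(\bar\sigma_{n+1}+\zeta_{n+1}\varphi_n)_3+O(\eta^{3/2})+o(1).
\end{align*}
By (\ref{zeta}), this is $c_*\varphi_n+O(d_n+\eta^{3/2})+o(1)$. Also, $(\sigma_n)_2=\varsigma+O(d_n+\eta)$. Equations (\ref{s2}) and (\ref{s3}) now give
\[
|Z_n|\le d_n+C\eta^{3/2}+o(1).
\]

Given $(\xi,z)\in\mathcal K$, let $\tilde z$ be the bounded solution of $\tilde z_{n+1}=(1+\mu\mathcal A)\tilde z_n+\mu Z_n$, and let $\tilde\xi=\mathcal G(\beta\tilde\varphi+X)$. Since $\mathcal A$ is hyperbolic, summing block by block yields
\[
|\tilde z_n|\le C\mu\sum_le^{-c\mu|n-l|}|Z_l|\le C\big(K^{-1}+\mu+\eta^{3/2}\big)+o(1).
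\]
Moreover, $|\tilde z_{n+1}-\tilde z_n|\le C\mu$, and so
\[
|\tilde\xi_n-\zeta_n\tilde\varphi_n|\le\sum_l|\mathcal G_{nl}|\big(|\tilde\varphi_l-\tilde\varphi_n|+|X_l|\big)\le C(\mu+\eta^2)+o(1).
\]
Choose $\eta$ small, then $K$ large, and then $\eps$ small. The map $(\xi,z)\mapsto(\tilde\xi,\tilde z)$ then sends $\mathcal K$ into itself. It is continuous in the product topology because both kernels are summable. By the Schauder-Tychonoff theorem, it has a fixed point. This fixed point solves (\ref{exact}), so it is an orbit of (\ref{planar}) with $|z_n|\le\eta$ at every crossing.

The orbit satisfies $|\sigma_n-\bar\sigma_n|\le C\eta$. Sequences that differ at $\omega_j$ thus give orbits that are at least $|\sigma_h-\sigma_*|/2$ apart at crossing $jK$. Hence the return map has entropy at least $K^{-1}\log2$ on the compact set of orbits that remain in $|z|\le\eta$. The return time is less than $4$, so the entropy of the flow satisfies
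\begin{equation}
h_{\rm top}\ge\frac{\log2}{4K} \label{entropy}
\end{equation}
for all sufficiently large $\mathcal E$.

\begin{centering}
\subsection{Isotropic Coupling}
\end{centering}

It remains to treat the planar model with $\kappa_1=\kappa_2=\kappa$ and $b=0$, and the spherical model. The former is invariant under rotations about $e_2$ and conserves the second component of
\[
M=B\times\dot B+\kappa S .
\]
The latter is invariant under all rotations and conserves $M$. Choose $q_*$ so that either pole of $F=F_{\theta(q_*)}$ has a transverse homoclinic point. Then choose $q_0=q_*+O(1/L)$ with $\Phi(q_0,0)\in2\pi\mathbb Z$. We restrict to $M_2=-q_0\eps^{-3}$ in the planar case and to $|M|=q_0\eps^{-3}$ in the spherical case.

A \emph{pericenter} is a state with $B\cdot\dot B=0$ and $|B|<|\dot B|$. A unique rotation brings it to the form $B=ye_1$, $\dot B=ve_3$, with $y,v>0$. The constraint on $M$ determines $yv=q_0\eps^{-3}+O(1)$ as a continuous function of $S$. The energy relation $v^2+y^2+2\kappa yS_1=\eps^{-4}$ then determines $v=\eps^{-2}+O(1)$. Modulo rotations, the pericenters therefore form a sphere with coordinate $W(q_0)S$. Each one is a crossing with $q=q_0+O(\eps^2)$ and $p=0$.

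Equation (\ref{m1}) also holds for these data in the spherical model. There $B_2=-\kappa\int_0^t\sin(t-t')S_2\,dt'$ is bounded, and $S_2=(B_2S_3-\dot S_1)/x$. Integrating by parts on $\mathcal I$ as before improves the bound to $B_2=O(t_1)$. The extra field thus changes the spin propagator by $O(\delta^3)$, which is within the errors used to derive (\ref{m1}). Equation (\ref{duh}) is unchanged.

At the next crossing, $B\cdot\dot B=\Ot(\eps^{-1})$, and its derivative is $\eps^{-4}(1+o(1))$. The next pericenter is therefore within a time $\Ot(\eps^3)$, during which $S$ changes by $\Ot(\eps^2)$. The rotation that normalizes it differs from the half-turn by $\Ot(\eps)$. The reduced return map is thus a continuous map of the sphere of the form $F+o(1)$. The preceding fixed-point argument applies with $z$ omitted and gives (\ref{entropy}) for the reduced flow. Passing to a quotient cannot increase entropy, so the same bound holds for the full flow. This completes the proof of Theorem 2.

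\begin{centering}
\section{Molecules and Crystals}
\end{centering}

We now look for admissible subspaces. The real irreducible representations of finite point groups have $d\le5$. Triplets occur only for cubic and icosahedral groups, and $d=4,5$ occur only for the latter.\cite{bp}

For real orbitals $u$ and $u'$, define $f(u,u')\in\R^\nu$ by $f(u,u')\cdot Q=u^TV(Q)u'$. If $u$ and $u'$ form an orthonormal basis of $\mathcal W$, then with a suitable labeling of the Pauli matrices,
\[
a_0=\frac{f(u,u)+f(u',u')}2,\qquad a_1=\frac{f(u,u)-f(u',u')}2,\qquad a_3=f(u,u') .
\]
We use two observations repeatedly. A symmetry that multiplies $u$ and $u'$ by opposite signs fixes $a_0$ and $a_1$ and reverses $a_3$, so it forces $a_3\perp a_0,a_1$. A symmetry that takes $u$ to $u'$ gives $|f(u,u)|=|f(u',u')|$, so it forces $a_0\perp a_1$.

For a doublet, take $\mathcal W=\C^2$. The vector $a_0$ is fixed by the point group, so $V(a_0)$ is scalar by Schur's lemma. This says that $a_0\perp a_1,a_3$. Rotating the basis rotates the pair $(a_1,a_3)$ by twice the angle, so we may arrange that $a_1\perp a_3$. If $V$ is noncommuting, both vectors are nonzero and (\ref{adm}) holds. This covers $E\times e$ and the equal-frequency $E\times(b_1+b_2)$ system.

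For a triplet, choose a basis in which the tetrahedral subgroup acts by even sign changes and cyclic permutations. Take $u=e_1$ and $u'=e_2$, which span an eigenspace of $\mathrm{diag}(-1,-1,1)$. Both observations apply, so $a_0$, $a_1$, and $a_3$ are mutually orthogonal. If $a_3=0$, then cyclic symmetry makes every $V(Q)$ diagonal. If $a_1$ and $a_3$ are both nonzero, the subspace is admissible. This covers $T\times h$ and the equal-frequency $T\times(e+t_2)$ system.

The remaining triplet has $a_1=0$ and $a_3\ne0$, and it is $T\times t_2$. Write $f_{ij}=f(e_i,e_j)$. The three vectors $f_{ii}$ coincide. They are orthogonal to $f_{12}$, $f_{13}$, and $f_{23}$, which are mutually orthogonal and of equal length. The exchange of $e_1$ and $e_2$ is consequently a symmetry of $V$. Its even subspace is spanned by $u=(e_1+e_2)/\sqrt2$ and $u'=e_3$. For this subspace,
\[
a_0=f_{11}+\tfrac12f_{12},\qquad a_1=\tfrac12f_{12},\qquad a_3=\tfrac1{\sqrt2}(f_{13}+f_{23}).
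\]
Since $|a_3|=2|a_1|$, it is admissible.

Theorem 2 also applies to the spin quartet $\Gamma_8$. Its linear coupling has the form\cite{bp}
\[
V(Q)=c_t(Q_1\gamma_1+Q_2\gamma_2+Q_3\gamma_3)+c_e(Q_4\gamma_4+Q_5\gamma_5),
\]
where the $\gamma_j$ are anticommuting Hermitian $4\times4$ matrices with square one. Suppose that $c_t\ne0$. On an eigenspace of $i\gamma_4\gamma_5$, the first three matrices act as Pauli matrices up to sign, and the last two have zero expectation. Setting $Q_4=Q_5=0$ gives the spherical model with $\kappa=2c_t^2$. If $c_t=0$ and $c_e\ne0$, an eigenspace of $i\gamma_1\gamma_2$ carries the isotropic planar model. \emph{The quartet is thus chaotic for every $(c_t,c_e)\ne(0,0)$.}

\begin{centering}
\section{Buckyballs and Other Icosahedral Systems}
\end{centering}

Icosahedral molecules have fourfold and fivefold orbitals in addition to triplets. The highest occupied orbital of $C_{60}$, for example, is fivefold.\cite{co} We need only the rotation group $A_5$, and we label its representations by their dimensions.

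\begin{centering}
\subsection{Quadruplets}
\end{centering}

Let $A_5$ permute the coordinates of the vectors in $\R^5$ with zero sum. The symmetric operators on this space decompose as $1\oplus4\oplus5$. Represent a traceless one by a $5\times5$ matrix $X$ with zero row sums. By Schur's lemma, the adjoint $V^*$ of the map $Q\mapsto V(Q)$ satisfies
\[
|V^*X|^2=c_4|X_{(4)}|^2+c_5|X_{(5)}|^2 ,
\]
where $X_{(4)}$ and $X_{(5)}$ are the components of $X$ and $c_4,c_5\ge0$. If $V$ is noncommuting, these constants are not both zero.

The four-dimensional component consists of the matrices $\Pi\,\mathrm{diag}(Q)\,\Pi$ with $\sum Q_i=0$, where $\Pi$ projects onto the vectors with zero sum. Such a matrix has squared norm $\frac35|Q|^2$, and hence $|X_{(4)}|^2=\frac53\sum X_{ii}^2$. The vectors $a_1$ and $a_3$ are the images under $V^*$ of $\frac12(uu^T-u'u'^T)$ and $\frac12(uu'^T+u'u^T)$, each of which has squared norm $\frac12$.

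If $c_5>0$, use the odd subspace of $(12)(34)$, with
\[
u=\tfrac12(1,-1,1,-1,0),\qquad u'=\tfrac12(1,-1,-1,1,0).
\]
The permutation $(13)(24)$ multiplies these vectors by opposite signs, and a three-cycle takes one to the other. Since $|a_1|^2=c_5/2$ and $|a_3|^2=(5c_4+c_5)/12$, the subspace is admissible.

If $c_5=0$, use the even subspace, with
\[
u=\tfrac12(1,1,-1,-1,0),\qquad u'=\tfrac1{\sqrt{20}}(1,1,1,1,-4).
\]
Again $(13)(24)$ acts with opposite signs. Now $|a_1|^2=c_4/3$ and $|a_3|^2=c_4/12$ are positive and unequal, so this subspace is admissible.

\begin{centering}
\subsection{Quintuplets}
\end{centering}

Let $A_5$ permute the six fivefold axes of the icosahedron. The quintuplet consists of the vectors $u\in\R^6$ with zero sum, and the symmetric operators on it decompose as $1\oplus4\oplus5\oplus5$. With $\phi$ the golden ratio, number the axes as
\[
n_{1,2}=(\phi,\pm1,0),\qquad n_{3,4}=(0,\phi,\pm1),\qquad n_{5,6}=(\pm1,0,\phi).
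\]
The half-turns about the coordinate axes form a group $D_2$, whose fixed space is the plane $\mathcal W_0=\{(u_1,u_1,u_3,u_3,u_5,u_5)\}$. The threefold rotation $(135)(246)$ turns this plane by $2\pi/3$.

Suppose first that $V$ is nonzero on some fivefold multiplet of modes, which we identify with the quintuplet. Then $u^TV(Q)u'$ is a nonzero member of the two-dimensional space of invariant trilinear forms that are symmetric in $u$ and $u'$. Two members of this space are the polarizations of
\[
\sum_iu_i^3\qquad\text{and}\qquad\sum_{i<j<l}\mathrm{sign}\big[(n_i\cdot n_j)(n_j\cdot n_l)(n_l\cdot n_i)\big]\,u_iu_ju_l .
\]
On $\mathcal W_0$, these cubics equal $6u_1u_3u_5$ and $2(u_1-u_3)(u_3-u_5)(u_5-u_1)$, which are linearly independent. The two forms therefore span the space, and no nonzero combination of them vanishes on $\mathcal W_0$.

The trace of $V(Q)|_{\mathcal W_0}$ is zero for $Q\in\mathcal W_0$, because it is a linear function with threefold symmetry. Thus $(a_1,a_3)\ne(0,0)$. The threefold rotation fixes $a_0$ and turns the pair $(a_1,a_3)$ by $4\pi/3$. It follows that the three vectors are mutually orthogonal and that $|a_1|=|a_3|$. Hence $\mathcal W_0$ is admissible, whatever the ratio of the two coupling constants of $H\times h$.

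Otherwise, only fourfold and totally symmetric modes are coupled. The five conjugates of $D_2$ divide the axes into pairs in five ways, and each pair of axes occurs exactly once. Let $C_0,\dots,C_4$ be the adjacency matrices of these pairings, so that $\sum C_j=-1$ on the quintuplet. The four-dimensional component occurs only once among the symmetric operators. Apart from uncoupled modes and totally symmetric ones, which affect only $a_0$, we therefore have
\[
V(Q)=c\sum_jQ_jC_j,\qquad \sum_jQ_j=0,\qquad c\ne0 .
\]

The rotation $(135)(246)$ fixes two of the pairings. One is $C_0=\{12,34,56\}$, and the other, $C_1$, is $\{14,36,52\}$ or $\{16,32,54\}$. Let $\mathcal W$ be the eigenspace of this rotation spanned by $e_1+\rho e_3+\rho^2e_5$ and $e_2+\rho e_4+\rho^2e_6$, where $\rho=e^{2\pi i/3}$. On $\mathcal W$, the matrix $C_0$ exchanges the two basis vectors, and $C_1$ exchanges them with phases $\rho^{\pm1}$. They are thus Pauli matrices along axes at an angle of $2\pi/3$, and we may write $C_0+C_1=\Sigma_1$ and $C_0-C_1=\sqrt3\,\Sigma_3$.

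The fixed modes are spanned by the orthonormal vectors
\[
Q'=\tfrac1{\sqrt2}(1,-1,0,0,0),\qquad Q''=\tfrac1{\sqrt{30}}(3,3,-2,-2,-2),
\]
for which
\[
V(Q')|_{\mathcal W}=c\sqrt{\tfrac32}\,\Sigma_3,\qquad V(Q'')|_{\mathcal W}=\frac{c}{\sqrt{30}}\,(2+5\Sigma_1).
\]
Hence $a_3\perp a_0,a_1$, with $|a_3|^2=\frac32c^2$ and $|a_1|^2=\frac56c^2$. The subspace is admissible. This settles $H\times g$ and completes the proof of Theorem 1.

\begin{centering}
\section{Conclusions}
\end{centering}

For orbital degeneracies coupled linearly to modes of one frequency, semiquantum chaos is governed by a single algebraic condition. It is absent when the coupling matrices commute, and it is present at every coupling strength when they do not. The expectation that Jahn-Teller systems are chaotic is thus correct in this class apart from the commuting problems $E\times b$ and $T\times e$. Neither anharmonicity nor anisotropy is needed. Even the linear $E\times e$ system, whose motion on either adiabatic sheet is integrable, is chaotic because of transitions between the sheets.

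These results concern the semiquantal equations, and we have made no claim about the fully quantum dynamics. The energy threshold and the entropy bound depend on the coupling and are not explicit. Positive topological entropy also does not imply that the chaotic orbits fill a positive volume. Modes of different frequencies, the icosahedral spin sextet, and nonlinear coupling lie outside our proof, and we leave the question open in those cases.

\end{document}
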